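\documentclass[english]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sm}{\setminus}

\title{Independent arborescences in tournaments and in digraphs of bounded independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Frank conjectured that every rooted $k$-connected digraph has $k$ independent spanning arborescences. Huck (1995) showed that this is false in general. We prove that it is true for tournaments of minimum in-degree larger than $100k$. We also prove that, with no assumption on the degrees, it holds up to a constant factor in every class of digraphs of bounded independence number.
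\end{abstract}

\section{Introduction}

Edmonds' branching theorem \cite{Edm} says that if each vertex of a digraph can be reached from a vertex $r$ by $k$ arc-disjoint paths, then there are $k$ spanning trees that provide such paths for all vertices at once. We study the corresponding problem for vertex-disjoint paths.

An \emph{arborescence} of a digraph $D$ with root $r$ is a spanning tree whose arcs are directed away from $r$. Arborescences $T_1, \ldots, T_k$ are \emph{independent} if, for each $v \neq r$, the paths from $r$ to $v$ in $T_1, \ldots, T_k$ are distinct and pairwise internally disjoint. For them to exist, $D$ has to be \emph{rooted $k$-connected}, that is, it has to contain $k$ internally disjoint paths from $r$ to each other vertex. Frank conjectured that this condition is also sufficient (see \cite[Conjecture 6.7]{Fra}, and \cite{HLMPW} for the history, which goes back to the 1970s).

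Whitty \cite{Whi} proved the conjecture for $k = 2$. Huck disproved it for every $k \ge 3$ \cite{Huck95}, but showed that it holds for acyclic digraphs \cite{Huck99}. This leaves two problems: to find out which digraphs satisfy the conjecture, and to decide whether it becomes true when the connectivity is increased, ideally by a constant factor. We know of no result showing that some fixed connectivity gives three independent arborescences, even in tournaments.

More is known about the undirected version, a conjecture of Zehavi and Itai \cite{ZI}. It holds for $k \le 4$ \cite{IR,CM,ZI,CLY}, and Hollom, Lichev, Mond, Portier and Wang \cite{HLMPW} proved approximate forms of it for random graphs. Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and Kuhn \cite{CGGHK} found $\Omega(k/\log^2 n)$ disjoint connected dominating sets in every $k$-connected graph of order $n$, and hence as many independent trees. Disjoint dominating sets cannot give a linear bound for tournaments: a typical tournament of order $n$ has connectivity $\Omega(n)$, while all of its dominating sets have size $\Omega(\log n)$.

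A digraph is \emph{semicomplete} if every two vertices are joined by at least one arc. Our first result shows that Frank's conjecture holds exactly for semicomplete digraphs, and so for tournaments, once the in-degrees are linear in $k$.

\begin{theorem} \label{thm:semi}
Let $D$ be a rooted $k$-connected digraph with root $r$. If $D - r$ is semicomplete and has minimum in-degree at least $100k$, then $D$ has $k$ independent arborescences.
\end{theorem}

In particular, every rooted $(100k+1)$-connected tournament has $k$ independent arborescences. Theorem~\ref{thm:semi} does not extend to digraphs of bounded independence number, however large the degrees are (see Proposition~\ref{prop:limit}). Our second result settles the approximate problem for these digraphs.

\begin{theorem} \label{thm:alpha}
Let $D$ be a rooted $K$-connected digraph with root $r$, where $D - r$ has independence number at most $\alpha$. If $K \ge 75\alpha^2 \ln(8\alpha) \cdot k$, then $D$ has $k$ independent arborescences.
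\end{theorem}

For fixed $\alpha$ this is optimal up to the constant factor. We do not resolve the approximate problem for arbitrary digraphs.

Section~\ref{sec:overview} sketches the argument and Section~\ref{sec:prelims} collects three preliminary lemmas. Both theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:conclusion} discusses what remains open.

All digraphs are finite and have no loops or parallel arcs, but they may have cycles of length two. Paths are directed. The case $k = 1$ is trivial, so we assume that $k \ge 2$.

\section{Overview of proof} \label{sec:overview}

We think of the arborescences as $k$ colours, and we certify their independence geometrically. Split $\RR^k$ into $k$ open cones, according to which coordinate is the largest. Suppose that the vertices can be placed in $\RR^k$ so that each vertex $v$ has an in-neighbour in each of the $k$ cones with apex $v$, except where it uses an arc from the root. If we trace colour $i$ back from $v$, then we never leave the $i$th cone at $v$, so the $k$ paths are disjoint. For $k = 2$ this amounts to the $st$-numbering argument of Itai and Rodeh \cite{IR}. For $k = 3$ the same picture appears in Schnyder's drawings of planar graphs \cite{Sch}, and in general the cones are the sectors of tropical convexity \cite{DS}.

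We build the placement gradually, and call an intermediate stage a \emph{frame}. In a frame, the colours start at temporary roots, called \emph{tips}. Duality for the assignment problem shows that a vertex can be placed whenever the colours it lacks can be matched to in-neighbours that have them (Section~\ref{subsec:frames}). In particular, we can place vertices that are reached from the tips of each colour by many paths of length two. Attaching vertices by a matching of such paths is also the method of \cite{HLMPW} for binomial random graphs. The advantage of a frame is that it can be extended afterwards.

The next step (Section~\ref{subsec:root}) moves the tips back to $r$. A tip can move to an in-neighbour once it has $k$ in-neighbours in the frame. An argument with minimum cuts shows that, under a mild expansion condition, we can always move a tip or place another vertex without cutting the tips off from the root. This step loses no connectivity, which is why Theorem~\ref{thm:semi} is exact.

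It remains to choose the tips (Sections~\ref{subsec:semi} and~\ref{subsec:alpha}). We find a weighting of the vertices, of total weight linear in $k$, in which all but linearly many vertices have a constant proportion of the weight in their in-neighbourhood. Boundedly many tips of each colour then dominate enough of the weight, and we need to join them to the root without spoiling too much of it. Small, almost dominating sets joined by disjoint paths were used by K\"uhn, Lapinskas, Osthus and Patel \cite{KLOP}. To control the paths we use two techniques of Gir\~ao and Letzter \cite{GL}: choosing a path system with as few vertices as possible, and finding surplus paths of which only a random selection is kept.

\section{Notation and preliminaries} \label{sec:prelims}

Fix a digraph $D$ with root $r$, and write $V := V(D) \sm \{r\}$. The neighbourhoods $N^+(v)$ and $N^-(v)$ are always taken in $D - r$, and $N^{\pm}[v] := N^{\pm}(v) \cup \{v\}$. For a weighting $p$ of $V$ and a set $S \subseteq V$, we write $p(S) := \sum_{v \in S} p(v)$.

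Form $D^*$ from $D - r$ by adding, for each arc $rv$ of $D$, a new vertex with a single arc to $v$. Let $R$ be the set of new vertices. A \emph{linkage} is a collection $\PP$ of vertex-disjoint paths in $D^*$ that start in $R$, and $V(\PP)$ is the set of vertices on these paths. It is a linkage \emph{onto} $Z$ if $Z$ is the set of last vertices of its paths. If $D$ is rooted $K$-connected, then
\begin{equation} \label{eqn:conn}
	\text{$D^* - X$ has a path from $R$ to $v$ whenever $|X| < K$ and $v \in V \sm X$.}
\end{equation}

We start with a strict form of the standard duality for the assignment problem.

\begin{lemma} \label{lem:dual}
Let $J$ be a finite set and let $(a_{ij})_{i,j \in J}$ be a matrix over $\RR \cup \{-\infty\}$. Suppose that its diagonal is finite and that $\sum_i a_{ii} > \sum_i a_{i\pi(i)}$ for every permutation $\pi$ of $J$ other than the identity. Then there are reals $y_j$, $j \in J$, such that $a_{ii} - y_i > a_{ij} - y_j$ whenever $i \neq j$.
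\end{lemma}

\begin{proof}
Whenever $i \neq j$ and $a_{ij}$ is finite, draw an arc from $i$ to $j$ of length $a_{ii} - a_{ij} - \varepsilon$. If $\varepsilon > 0$ is small enough, then by assumption every cycle has positive length. So we may define $y_i$ as the least length of a (possibly trivial) walk starting at $i$. Then $y_i \le a_{ii} - a_{ij} - \varepsilon + y_j$ for each arc $ij$, as required. If $a_{ij} = -\infty$ there is nothing to prove.
\end{proof}

In the next two lemmas we assume that $D - r$ has independence number at most $\alpha$.

\begin{lemma} \label{lem:turan}
Let $p : V \to [0,1]$, and let $S \subseteq V$ satisfy $p(S) > 0$. Then there are $x, y \in S$ of positive weight such that $p(N^+[x] \cap S)$ and $p(N^-[y] \cap S)$ are both at least $p(S)/(2\alpha)$.
\end{lemma}

\begin{proof}
Let $E$ be the set of unordered adjacent pairs in $S$. The Motzkin--Straus theorem \cite{MS} gives
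\[
	\sum_{v \in S} p(v)^2 + 2\sum_{uv \in E} p(u)p(v) \ge \frac{p(S)^2}{\alpha}.
\]
For either sign, $\sum_{v \in S} p(v)\, p(N^{\pm}[v] \cap S)$ is at least half of the left-hand side. The lemma follows by averaging.
\end{proof}

The last lemma is a version with capacities of the fact that the fractional domination number is at most $2\alpha$, which is due to Harutyunyan, Le, Newman and Thomass\'e \cite{HLNT}.

\begin{lemma} \label{lem:weights}
For every $m > 0$ there is $p : V \to [0,1]$ with the following properties.
\begin{enumerate}[label = \rm(W\arabic*)]
	\item \label{W1} If $p(v) < 1$ then $p(N^-[v]) \ge m$.
	\item \label{W2} If $p(v) > 0$ then $p(N^-[v]) \le m$.
	\item \label{W3} $p(V) \le 2\alpha m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define a continuous map $\Phi$ from $[0,1]^V$ to itself by
\[
	\Phi(p)(v) := \min\big\{1, \max\{0,\ p(v) + m - p(N^-[v])\}\big\}.
\]
By Brouwer's theorem it has a fixed point $p$. If $p(N^-[v]) < m$ then $p(v) = 1$, and if $p(N^-[v]) > m$ then $p(v) = 0$. This gives \ref{W1} and \ref{W2}. Property \ref{W3} follows from \ref{W2} and Lemma~\ref{lem:turan} with $S = V$.
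\end{proof}

Given such a weighting, call $v$ \emph{heavy} if $p(v) = 1$ and \emph{light} otherwise. There are at most $p(V)$ heavy vertices, and every light vertex $v$ satisfies $p(N^-(v)) > m - 1$. We will often use that every set $S$ has at least $p(S)$ elements.

\section{The proof} \label{sec:proof}

The first two subsections apply to every digraph $D$.

\subsection{Building frames} \label{subsec:frames}

For $x \in (\RR \cup \{-\infty\})^k$, $y \in \RR^k$ and $i \in [k]$, write $x \succ_i y$ if
\[
	x_i - y_i > x_j - y_j \qquad \text{for every } j \neq i.
\]
On $\RR^k$ each relation $\succ_i$ is transitive and irreflexive. Moreover, $x \succ_i y$ holds for at most one $i$.

Consider disjoint sets $A \subseteq V$ and $Z \subseteq V(D^*)$, a colouring of $Z$ with colours from $[k]$, and a map $f : A \to (\RR \cup \{-\infty\})^k$. The elements of $Z$ are called \emph{tips}. A vertex \emph{sees} colour $i$ if it receives an arc of $D^*$ from a tip of colour $i$. A vertex $v \in A$ is \emph{complete} if $f(v) \in \RR^k$. These data form a \emph{partial frame} if, whenever $v \in A$ and $f_i(v)$ is finite, at least one of the following holds.
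\begin{enumerate}[label = \rm(F\arabic*)]
	\item \label{F1} $v$ sees colour $i$.
	\item \label{F2} $v$ is complete and has an in-neighbour $u \in A$ with $f(u) \succ_i f(v)$.
\end{enumerate}
A \emph{frame} is a partial frame in which all vertices of $A$ are complete. We denote it by $(A,Z)$, suppressing $f$ and the colouring.

\begin{lemma} \label{lem:trees}
If there is a frame $(V,Z)$, then $D$ has $k$ independent arborescences.
\end{lemma}

\begin{proof}
Here $Z \subseteq R$. For each $v \in V$ and $i \in [k]$, choose as the \emph{$i$-parent} of $v$ either a tip as in \ref{F1} or a vertex $u$ as in \ref{F2}. Since $\succ_i$ is a strict partial order, following $i$-parents from $v$ leads to a tip of colour $i$. Every $u \in V \sm \{v\}$ met on the way satisfies $f(u) \succ_i f(v)$. Hence the $k$ paths traced from $v$ have only $v$ in common, and they end at distinct vertices of $R$. Replacing the vertices of $R$ by $r$ gives the required arborescences.
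\end{proof}

All of our frames are produced by the next lemma.

\begin{lemma} \label{lem:complete}
Let $v \in A$ be an incomplete vertex of a partial frame, and let $J := \{j : f_j(v) = -\infty\}$. Suppose that $v$ has distinct in-neighbours $u_j \in A$, $j \in J$, with $f_j(u_j)$ finite. Then $f$ can be changed to give a partial frame in which $v$ is complete and every other vertex has the same set of finite coordinates as before.
\end{lemma}

\begin{proof}
The definition of a partial frame involves finitely many strict inequalities. After a small perturbation, we may therefore assume that the finite values $f_i(u)$, over all $u \in A$ and $i \in [k]$, are linearly independent over $\mathbb{Q}$. Then a unique permutation $\pi$ of $J$ maximises $\sum_{i \in J} f_{\pi(i)}(u_i)$, and the maximum is finite. Relabel the vertices $u_i$ so that $\pi$ is the identity. By Lemma~\ref{lem:dual}, there are reals $y_j$ such that
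\begin{equation} \label{eqn:dual}
	f_i(u_i) - y_i > f_j(u_i) - y_j \qquad \text{for all distinct } i, j \in J.
\end{equation}
Set $f_j(v) := y_j - M$ for $j \in J$, where $M$ is large.

Let $i \in J$. The inequality $f_i(u_i) - f_i(v) > f_j(u_i) - f_j(v)$ holds for $j \in J \sm \{i\}$ by \eqref{eqn:dual}. It also holds for $j \notin J$, as then only the left-hand side grows with $M$. So $v$ satisfies \ref{F2} for $i$. If $i \notin J$ then $v$ sees colour $i$, because $v$ was incomplete.

Finally, suppose that $f(v) \succ_i f(w)$ held before the change. Then $i \notin J$, and the relation still holds if $M$ is large enough. Thus the conditions at all other vertices are preserved.
\end{proof}

We draw two consequences. The first provides a frame to start from, and the second extends a given frame.

\begin{lemma} \label{lem:start}
Let $Z \subseteq V$ be coloured with colours from $[k]$, and let $L, B \subseteq V \sm Z$ satisfy the following.
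\begin{enumerate}[label = \rm(S\arabic*)]
	\item \label{S1} For each $i \in [k]$, every vertex of $L$ has at least $k$ in-neighbours in $B$ that see colour $i$.
	\item \label{S2} Every vertex of $B$ has at least $k$ in-neighbours in $L$.
\end{enumerate}
Then there is a frame $(L \cup B, Z)$ with this colouring.
\end{lemma}

\begin{proof}
For $v \in L \cup B$, let $f_i(v)$ be $0$ if $v$ sees colour $i$ and $-\infty$ otherwise. This is a partial frame. Apply Lemma~\ref{lem:complete} to each incomplete vertex of $L$ in turn; by \ref{S1}, suitable distinct in-neighbours can be chosen greedily. Then apply it to each remaining incomplete vertex, using \ref{S2}.
\end{proof}

\begin{lemma} \label{lem:moves}
Let $(A,Z)$ be a frame, and let $v \in V \sm A$ have at least $k$ in-neighbours in $A$.
\begin{enumerate}[label = \rm(\alph*)]
	\item \label{move-a} If $v \notin Z$, then there is a frame $(A \cup \{v\}, Z)$.
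	\item \label{move-b} Suppose that $v \in Z$ and that $zv$ is an arc of $D^*$, where $z$ either lies outside $A \cup Z$ or is a tip of the same colour as $v$. Then there is a frame $\big(A \cup \{v\}, (Z \sm \{v\}) \cup \{z\}\big)$.
\end{enumerate}
In both cases the remaining tips keep their colours.
\end{lemma}

\begin{proof}
For \ref{move-a}, add $v$ to $A$ with all coordinates equal to $-\infty$. For \ref{move-b}, let $i$ be the colour of $v$. Make $z$ a tip of colour $i$, and move $v$ to $A$ with $f_i(v) = 0$ and all other coordinates equal to $-\infty$. Then $v$ sees colour $i$. Also, $f(v) \succ_i f(w)$ for every $w$ in the original set $A$, so the out-neighbours of $v$ in $A$ satisfy \ref{F2} for $i$. In both cases we have a partial frame whose only incomplete vertex is $v$, and Lemma~\ref{lem:complete} applies.
\end{proof}

\subsection{Moving the tips to the root} \label{subsec:root}

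The following proposition reduces both theorems to finding a suitable frame.

\begin{proposition} \label{prop:root}
Let $(A,Z)$ be a frame, write $q := |Z|$, and suppose that the following hold.
\begin{enumerate}[label = \rm(R\arabic*)]
	\item \label{R1} There is a linkage onto $Z$ that avoids $A$.
	\item \label{R2} Every non-empty set $S \subseteq V \sm A$ contains a vertex with at least $k + q$ in-neighbours in $V \sm S$.
\end{enumerate}
Then $D$ has $k$ independent arborescences.
\end{proposition}

\begin{proof}
Among all frames with $q$ tips that satisfy \ref{R1} and \ref{R2}, take one with $A$ as large as possible. Let $P_1, \ldots, P_q$ be a linkage as in \ref{R1}. By Lemma~\ref{lem:trees} it suffices to show that $A = V$, so suppose otherwise. Observe that enlarging $A$ preserves \ref{R2}.

Call a vertex of $V \sm A$ \emph{ready} if it has at least $k$ in-neighbours in $A$. A \emph{cut} is a set of $q$ vertices of $D^* - A$ that meets every path from $R$ to $Z$ in $D^* - A$. Thus a cut consists of one vertex from each $P_j$.

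\begin{claim} \label{claim:ready}
Every ready vertex lies in a cut, and no ready vertex is a tip.
\end{claim}

\begin{proof}
Let $v$ be ready. If $v$ is a tip, apply Lemma~\ref{lem:moves}\ref{move-b} with $z$ the predecessor of $v$ on its path $P_j$. Removing $v$ from $P_j$ shows that \ref{R1} still holds, contrary to the choice of $A$. So $v \notin Z$. By Lemma~\ref{lem:moves}\ref{move-a} and the choice of $A$, no linkage onto $Z$ avoids $A \cup \{v\}$. By Menger's theorem, some set of at most $q - 1$ vertices meets all paths from $R$ to $Z$ in $D^* - A - v$. Adding $v$ to this set gives a cut.
\end{proof}

For a cut $X$, let $S(X)$ be the set of vertices in $V \sm (A \cup X)$ that cannot be reached from $R$ in $D^* - A - X$. A tip in $R$ is a trivial path from $R$ to $Z$, so it lies in $X$. It follows that $Z \sm X \subseteq S(X)$, and hence $S(X)$ is non-empty when $X \neq Z$.

Applying \ref{R2} to $V \sm A$ gives a ready vertex, so by Claim~\ref{claim:ready} there is a cut other than $Z$. Choose a cut $X \neq Z$ with $S(X)$ minimal. Every in-neighbour of a vertex of $S(X)$ lies in $S(X) \cup A \cup X$. Since $|X| = q$, property \ref{R2} shows that $S(X)$ contains a ready vertex $v$. Let $X'$ be a cut containing $v$. From each $P_j$ take the later of its vertices in $X$ and in $X'$, and let $Y$ be the set of these $q$ vertices.

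We check that $Y$ is a cut. Suppose that a path $Q$ from $R$ to $Z$ in $D^* - A$ avoids $Y$, and let $u$ be its last vertex in $X \cup X'$. Then $u$ is the earlier of two distinct vertices of $X \cup X'$ on some $P_j$. Following $P_j$ up to $u$, and then $Q$, gives a walk from $R$ to $Z$ that avoids one of $X$ and $X'$. This is impossible.

Next, we check that $S(Y) \subseteq S(X)$. Each vertex of $X \sm Y$ is reached along its own path $P_j$ without meeting $Y$. Moreover, a path from $R$ in $D^* - A - X$ cannot meet $Y$: from a vertex of $Y \sm X$ it could be continued along some $P_j$ to $Z$, still avoiding $X$. So no vertex outside $S(X)$ belongs to $S(Y)$.

Finally, as $v \in S(X)$, the vertex $v$ comes after the vertex of $X$ on its path. Hence $v \in Y$. Therefore $Y \neq Z$ and $S(Y) \subseteq S(X) \sm \{v\}$, contradicting the choice of $X$.
\end{proof}

\subsection{Semicomplete digraphs} \label{subsec:semi}

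Here there is no connectivity to spare. Instead we use the following property of shortest linkages.

\begin{lemma} \label{lem:short}
Let $T \subseteq V$. Among all linkages of $k$ paths ending in $T$, let $\PP$ have the fewest vertices. Then only the last vertices of its paths lie in $T$. If $v \in V$ has a path of length at most $\ell$ to $T$ that avoids $V(\PP)$, then $v$ has at most $(\ell + 2)k$ in-neighbours in $V(\PP)$.
\end{lemma}

\begin{proof}
The first statement is clear. Suppose that an in-neighbour of $v$ is followed by at least $\ell + 2$ vertices on a path of $\PP$. Replacing them by the path from $v$ to $T$, which has at most $\ell + 1$ vertices, contradicts the choice of $\PP$. So only the last $\ell + 2$ vertices of each path can be in-neighbours of $v$.
\end{proof}

By \eqref{eqn:conn} and Menger's theorem, such a linkage exists whenever $D$ is rooted $k$-connected and $|T| \ge k$.

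\begin{proof}[Proof of Theorem~\ref{thm:semi}]
Take $p$ as in Lemma~\ref{lem:weights}, with $\alpha = 1$ and $m := 48k$. At most $96k$ vertices are heavy, so every vertex has at least $4k$ light in-neighbours. In particular a light vertex exists, and $p(V) \ge m$.

We will find a frame $(A,Z)$ with $k$ tips such that \ref{R1} holds and
\begin{equation} \label{eqn:goal}
	\text{every light vertex has at least $2k$ in-neighbours in $A$.}
\end{equation}
This implies \ref{R2}. Indeed, \eqref{eqn:goal} deals with sets $S$ that contain a light vertex, and in any other set every vertex has at least $4k$ in-neighbours outside the set. The theorem then follows from Proposition~\ref{prop:root}. There are two cases.

\medskip
\noindent\textbf{Case 1: $p(V) \ge m + 9k$.}
Let $T$ be the set of vertices of positive weight. Take $\PP$ as in Lemma~\ref{lem:short}, and let $x_1, \ldots, x_k$ be the last vertices of its paths. We choose further vertices $y_1, \ldots, y_k$ one at a time. Put
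\[
	C_i := \big(N^+(x_i) \cap T\big) \sm \{x_1, \ldots, x_k, y_1, \ldots, y_{i-1}\}.
\]
As $D - r$ is semicomplete, \ref{W2} gives $p(N^+(x_i)) \ge p(V) - m \ge 9k$. Hence $p(C_i) \ge 7k$. By Lemma~\ref{lem:turan}, we can choose $y_i \in C_i$ with $p(N^-[y_i] \cap C_i) \ge 7k/2$. Let $U_i := V \sm (N^+[x_i] \cup N^+[y_i])$. Then $U_i \subseteq N^-(y_i) \sm C_i$, so \ref{W2} applied to $y_i$ yields
\[
	p(U_i) \le m - 7k/2.
\]

Let $Z' := \{x_1, y_1, \ldots, x_k, y_k\}$, and give $x_i$ and $y_i$ colour $i$. Let $B := T \sm Z'$, and let $L$ be the set of light vertices outside $V(\PP) \cup Z'$. Every vertex of $B \sm U_i$ sees colour $i$. For each light vertex $v$,
\[
	p\big(N^-(v) \cap (B \sm U_i)\big) > (m - 1) - 2k - (m - 7k/2) \ge k,
\]
so \ref{S1} holds. By Lemma~\ref{lem:short} with $\ell = 0$, each vertex of $T \sm \{x_1, \ldots, x_k\}$ has at most $2k$ in-neighbours in $V(\PP)$. It therefore has at least $4k - 2k - k = k$ in-neighbours in $L$. In particular \ref{S2} holds, and Lemma~\ref{lem:start} gives a frame $(L \cup B, Z')$.

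The same count shows that each $y_i$ has $k$ in-neighbours in $L$. Apply Lemma~\ref{lem:moves}\ref{move-b} with $v = y_i$ and $z = x_i$, for each $i$ in turn. We obtain a frame with $A = L \cup B \cup \{y_1, \ldots, y_k\}$ and $Z = \{x_1, \ldots, x_k\}$, and $\PP$ avoids $A$. Every light vertex $v$ satisfies $p(N^-(v) \cap B) > m - 1 - 2k$, which gives \eqref{eqn:goal}.

\medskip
\noindent\textbf{Case 2: $p(V) < m + 9k$.}
In this case
\begin{equation} \label{eqn:almost}
	p(V \sm N^-(v)) < 9k + 1 \qquad \text{for every light vertex } v.
\end{equation}
Let $T := \{x \in V : p(N^+[x]) \ge 23k\}$. Lemma~\ref{lem:turan} shows that $p(V \sm T) < 46k$, and so $|T| \ge p(T) > 2k$. Take $\PP$ as in Lemma~\ref{lem:short}, let $Z = \{x_1, \ldots, x_k\}$ be the set of last vertices of its paths, and give $x_i$ colour $i$.

Pick $y \in T \sm Z$. At most $2k$ in-neighbours of $y$ lie in $V(\PP)$, so $y$ has a light in-neighbour $w \notin V(\PP)$. Let $B := N^-(w) \sm V(\PP)$, and let $L$ be the set of light vertices outside $V(\PP)$. By Lemma~\ref{lem:short} with $\ell = 1$, at most $3k$ in-neighbours of $w$ lie in $V(\PP)$. Together with \eqref{eqn:almost}, this gives
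\[
	p(V \sm B) < 12k + 1.
\]
Hence, for every light vertex $v$ and every $i \in [k]$,
\[
	p\big(N^+[x_i] \cap B \cap N^-(v)\big) > 23k - (12k + 1) - (9k + 1) \ge k.
\]
Since $x_i \notin B$, this proves \ref{S1}. By Lemma~\ref{lem:short} with $\ell = 2$, each vertex of $B$ has at most $4k$ in-neighbours in $V(\PP)$. Fewer than $57k$ vertices are heavy, so \ref{S2} holds as well.

Lemma~\ref{lem:start} now gives a frame $(A,Z)$ with $A = L \cup B$, and $\PP$ avoids $A$. Every light vertex $v$ satisfies $p(N^-(v) \cap B) > (m - 1) - (12k + 1)$, which gives \eqref{eqn:goal}.
\end{proof}

\subsection{Bounded independence number} \label{subsec:alpha}

Each colour now needs several tips, which may be far apart. We choose the tips first and the paths afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
Set
\[
	g := \lceil 2\alpha \ln(8\alpha) \rceil, \qquad m := 8gk, \qquad s := 24\alpha,
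\]
so that $K \ge 25\alpha gk \ge (s+1)gk$. Take $p$ as in Lemma~\ref{lem:weights}.

We choose disjoint sets $Z_1, \ldots, Z_k \subseteq V$ in turn. To build $Z_i$, start with $U := V \sm (Z_1 \cup \ldots \cup Z_{i-1})$. Using Lemma~\ref{lem:turan}, pick $x \in U$ with $p(N^+[x] \cap U) \ge p(U)/(2\alpha)$, add $x$ to $Z_i$, and remove $N^+[x]$ from $U$. Do this $g$ times, stopping early if $p(U) = 0$. By \ref{W3}, the final set $U$, which we call $U_i$, satisfies
\[
	p(U_i) \le e^{-g/(2\alpha)} \cdot 2\alpha m \le m/4.
\]
Let $Z := Z_1 \cup \ldots \cup Z_k$, and give $Z_i$ colour $i$. Then $|Z| \le gk$, and every vertex of $V \sm (Z \cup U_i)$ sees colour $i$.

\begin{claim} \label{claim:many}
There are $s$ linkages onto $Z$, no two of which share a vertex outside $Z$.
\end{claim}

\begin{proof}
In $D^*$, replace each $z \in Z$ by $s$ copies. Each copy receives an arc from every vertex of $D^* - Z$ that sent an arc to $z$, and is incident with no other arcs. Let $X$ be a set of fewer than $s|Z|$ vertices of the new digraph. Then $X$ misses a copy of some $z \in Z$. As $|X| + |Z| < K$, by \eqref{eqn:conn} there is a path from $R$ to $z$ in $D^*$ that avoids $X$ and $Z \sm \{z\}$. This gives a path to the copy that avoids $X$. By Menger's theorem there are $s|Z|$ disjoint paths from $R$ to the copies, and these split into the required linkages.
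\end{proof}

For $v \in V$, let $N'(v)$ be the set of light in-neighbours of $v$ outside $Z$. Since $v$ has at least $K - 1$ in-neighbours in $V$,
\begin{equation} \label{eqn:light}
	|N'(v)| \ge K - 1 - 2\alpha m - gk \ge 2gk.
\end{equation}
Choose one of the linkages from Claim~\ref{claim:many} uniformly at random, and call it $\PP$. A vertex $v \in V \sm Z$ is \emph{spoilt} if $v \in V(\PP)$, or if more than half of $N'(v)$ lies in $V(\PP)$. The first event has probability at most $1/s$. By Markov's inequality, the second has probability at most $2/s$. We may therefore fix $\PP$ so that the spoilt vertices have total weight at most $3p(V)/s \le m/4$.

Let $B$ be the set of vertices in $V \sm Z$ that are not spoilt, and let $L$ be the set of light vertices outside $V(\PP)$. For every light vertex $v$ and every $i \in [k]$,
\begin{equation} \label{eqn:relay}
	p\big(N^-(v) \cap (B \sm U_i)\big) > (m - 1) - gk - \frac{m}{4} - \frac{m}{4} \ge 2gk.
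\end{equation}
This gives \ref{S1}. Property \ref{S2} follows from \eqref{eqn:light} and the definition of $B$. By Lemma~\ref{lem:start} there is a frame $(A,Z)$ with $A = L \cup B$, and $\PP$ shows that \ref{R1} holds.

It remains to check \ref{R2}, where $k + |Z| \le 2gk$. Let $S \subseteq V \sm A$ be non-empty. If $S$ contains a light vertex, then by \eqref{eqn:relay} this vertex has at least $2gk$ in-neighbours in $A$. Otherwise, by \eqref{eqn:light}, every vertex of $S$ has at least $2gk$ in-neighbours outside $S$. Proposition~\ref{prop:root} completes the proof.
\end{proof}

\section{Conclusion} \label{sec:conclusion}

One might hope to combine the two theorems, and to prove Frank's conjecture exactly when the in-degrees are large in terms of $k$ and the independence number. This is not possible.

\begin{proposition} \label{prop:limit}
For every $k \ge 3$ there is $\alpha$ such that the following holds for every $d$. There is a rooted $k$-connected digraph $D$ with no $k$ independent arborescences, such that $D - r$ has independence number at most $\alpha$ and minimum in-degree at least $d$.
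\end{proposition}

\begin{proof}
By Huck's theorem \cite{Huck95}, there is a rooted $k$-connected digraph $H$ with no $k$ independent arborescences. For each vertex $v \neq r$ of $H$, add a set $Q_v$ of $d$ new vertices. Add all arcs inside $Q_v \cup \{v\}$, and all arcs to $Q_v$ from the in-neighbours of $v$ in $H - r$. The resulting digraph $D$ has the required in-degrees, and its independence number is at most $\alpha := |V(H)|$. It is rooted $k$-connected, since $k$ internally disjoint paths to $v$ in $H$ can be redirected to any $u \in Q_v$ (the path $rv$, if present, becomes $rvu$).

If a path from $r$ to a vertex of $H$ visits $Q_v$, then it enters $Q_v$ from an in-neighbour of $v$ in $H - r$ and leaves it through $v$. So deleting the new vertices from the paths of $k$ independent arborescences of $D$ would give $k$ independent arborescences of $H$.
\end{proof}

We have not tried to optimise the constant in Theorem~\ref{thm:semi}, and we do not know whether any degree condition is needed.

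\begin{question}
Does every rooted $k$-connected tournament have $k$ independent arborescences?
\end{question}

The main remaining problem is to remove the dependence on $\alpha$ from Theorem~\ref{thm:alpha}. Since Proposition~\ref{prop:root} holds in all digraphs, it would be enough to find a frame satisfying \ref{R1} and \ref{R2}.

\begin{question}
Is there, for every $k$, an integer $K$ such that every rooted $K$-connected digraph has $k$ independent arborescences? Can $K$ be linear in $k$?
\end{question}

\end{document}
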